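\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}\newcommand{\CM}{\mathcal M}\newcommand{\CX}{\mathcal X}
\newcommand{\RG}{\mathrm G}\newcommand{\RW}{\mathrm W}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak g}\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}\newcommand{\bx}{\mathbf x}
\newcommand{\wt}{\widetilde}\newcommand{\ov}{\overline}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
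\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The converse theorem for $\RG_2$ via Gauss sums]{On the converse theorem for $\RG_2$ over finite fields via Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the converse theorem of Liu and Zhang for irreducible generic cuspidal representations of split $\RG_2$ over a finite field of odd characteristic. The proof uses no character tables and treats all odd characteristics at once. It shows that the $\GL_1$-twists can be dropped, and that cuspidal $\GL_2$-twists with odd central character suffice. It also avoids a lemma of the original argument which is not correct as stated.
\end{abstract}

\maketitle

\section{Introduction}

A converse theorem asserts that a generic representation can be recovered from a specified family of twisted gamma factors. For $\GL_n$, twists by $\GL_r$ with $r\le n/2$ and the central character are enough. This is due to Chai \cite{Ch19} and to Jacquet and Liu \cite{JL18} over $p$-adic fields, and to Nien \cite{N14} for cuspidal representations over finite fields. Liu and Zhang treated several families of finite classical groups in \cite{LZ22}.

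Let $k$ be a finite field of odd characteristic $p$, with a nontrivial additive character $\psi$. In \cite{LZ18}, Liu and Zhang defined gamma factors for $\RG_2(k)\times\GL_1(k)$ and $\RG_2(k)\times \GL_2(k)$, using the zeta integrals of Ginzburg \cite{Gi93} and of Piatetski-Shapiro, Rallis and Schiffmann \cite{PSRS}. Their main theorem \cite[Theorem 1.3]{LZ18} states that an irreducible generic cuspidal representation of $\RG_2(k)$ is determined by its twists by all characters of $k^\times$ and all irreducible generic representations of $\GL_2(k)$. We prove it, for the same gamma factors, in the following stronger form.

\begin{thm}[Theorem \ref{thm: converse}]\label{thm: main}
Two irreducible generic cuspidal representations $\Pi_1,\Pi_2$ of $\RG_2(k)$ are isomorphic as soon as
$$\gamma(\Pi_1\times\tau,\psi)=\gamma(\Pi_2\times\tau,\psi)$$
for every irreducible cuspidal representation $\tau$ of $\GL_2(k)$ whose central character is $-1$ at $-1$.
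\end{thm}

The longest part of \cite{LZ18} is a multiplicity one theorem needed for the $\GL_1$-twists. It is checked there representation by representation, in three cases according to $|k|\bmod 3$, from the character tables of Chang--Ree and Enomoto. Our proof needs neither that theorem nor the Weil representation. For completeness, we reprove the multiplicity one theorem in a few lines in Appendix \ref{app}.

The proof of Theorem \ref{thm: main} has three steps. For principal series, two short changes of variables express the gamma factor as a product of Gauss sums (Proposition \ref{prop: ps}). Next, the gamma factors satisfy a Hasse--Davenport relation, because their absolute value is known over every extension of $k$ (Proposition \ref{prop: HD}). So we may pass to the extension of degree $6$, where everything is a principal series. Finally, the $p$-adic valuations of the Gauss sums determine the representation.

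We use no result of \cite{LZ18}. The results we quote are general ones: basic Deligne--Lusztig theory, the realization of Deligne--Lusztig characters as trace functions, the trace formula, Stickelberger's theorem, and Dirichlet's theorem that $L(1,\eta)\ne0$. These are deeper tools than the comparison of Bessel functions that concludes \cite{LZ18}. However, that comparison rests on \cite[Lemma 7.5]{LZ18}, which is incorrect; see Remark \ref{rmk: gap}. (We refer to the arXiv version throughout, and have not compared it with the journal version.) Moreover, Adrian and Stevens \cite[Theorem 4.7]{AS25} showed that for $p>3$ the $p$-adic analogue of the theorem fails, with gamma factors defined through Langlands parameters. One should therefore expect a proof to use something special to finite fields.

Several ideas below come from earlier work. Lemma \ref{lem: Z} and Proposition \ref{prop: mult} follow \cite{RS89,PSRS} and \cite[\S6]{LZ18}. The use of an open orbit to evaluate zeta integrals of principal series is in the spirit of \cite{LLSS}. Passing to a splitting field by way of a single Frobenius eigenvalue is modelled on Deligne's treatment of Gauss sums \cite{De77}. Nien and Zhang \cite{NZ18} studied converse theorems for $\GL_n(k)$ through Gauss sums and Stickelberger's theorem. The study of relations among Gauss sums by means of odd Dirichlet characters is classical; see \cite{Ya66,KR78}.

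In \S\ref{sec: group} we fix notation and recall the parameters of generic representations. The gamma factors are defined in \S\ref{sec: gamma} and related to Gauss sums in \S\ref{sec: gauss}. The converse theorem is the subject of \S\ref{sec: converse}.

\section{The group \texorpdfstring{$\RG_2$}{G2} and its generic representations}\label{sec: group}

\subsection{Notation and Gauss sums}
Write $|k|=q=p^f$. Let $k_m$ be the extension of $k$ of degree $m$, and put $\psi_m=\psi\circ\tr_{k_m/k}$. Representations are complex and unitary. We write $\pi^{K,\nu}$ for the subspace of $\pi$ on which a group $K$ acts by the character $\nu$, and $\pi^K$ if $\nu=1$. For real $z$, let $\be(z)=e^{2\pi iz}$ and let $\{z\}$ be the fractional part.

Fix a valuation on $\ov\BQ\subset\BC$ with $\val(p)=1$, identify its residue field with $\bar k$, and let $\omega$ be the Teichm\"uller character. Let $\CX\subset\BQ/\BZ$ be the group of elements of order prime to $p$. If $(q^m-1)z=0$, we identify $z\in\CX$ with the character $\omega^{-(q^m-1)z}$ of $k_m^\times$. These identifications are compatible with norm maps. Multiplicative characters are extended by $0$ at $0$.

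Put $\fg_m(\mu)=\sum_{t\in k_m}\mu(t)\psi_m(t)$ and $\fg=\fg_1$. For characters of $k^\times$ we have
\begin{equation}\label{eq: gauss}
\fg(\mu)\fg(\mu^{-1})=\pm q\quad(\mu\ne1),\qquad
\sum_{s\in k}\mu(s)\nu(1-s)=\frac{\fg(\mu)\fg(\nu)}{\fg(\mu\nu)}\quad(\mu,\nu,\mu\nu\neq1).
\end{equation}
Stickelberger's theorem \cite[\S6.2]{Wa97} says that
\begin{equation}\label{eq: stick}
\val(\fg_m(z))=\sum_{j=0}^{mf-1}\{p^jz\}.
\end{equation}

\subsection{The group \texorpdfstring{$\RG_2$}{G2} inside \texorpdfstring{$\SO_7$}{SO7}}
Let $G=\RG_2(k)$, with short simple root $\alpha$, long simple root $\beta$, root subgroups $U_\delta=\bx_\delta(k)$, Borel subgroup $B=TU$ and opposite Borel subgroup $\ov B$. We also write $\psi$ for the generic character of $U$ with $\psi(\bx_\alpha(r))=\psi(\bx_\beta(r))=\psi(r)$. An irreducible representation $\Pi$ has $\dim\Pi^{U,\psi}\le1$, and is \emph{generic} if equality holds.

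Let $P=MV$ and $P'=M'V'$ be the standard maximal parabolic subgroups with $N:=U_\beta\subset M$ and $U_\alpha\subset M'$. Put $Z=U_{2\alpha+\beta}U_{3\alpha+\beta}U_{3\alpha+2\beta}$ and $H=MZ$.

The group $G$ acts on the $7$-dimensional space $E$ of pure split octonions, preserving a symmetric form $(\,,)$ and the alternating cross product $\times$; see \cite{RS89}. Thus $G\subset\wt G:=\SO(E)$. The weights of $E$ are $0$ and the short roots. Weight vectors of distinct weights have nonzero cross product whenever the sum of the weights is a weight.

Choose vectors $e_1,e_2$ of weights $\alpha+\beta,\alpha$. Then $e_3=e_1\times e_2$ has the highest weight $2\alpha+\beta$, and $P$ is the stabilizer of $ke_3$. The group $U/Z$ acts on $\pair{e_3,e_1,e_2}$ as the full unitriangular group. We scale $e_1,e_2$ so that
\begin{equation}\label{eq: U}
ue_1=e_1+se_3,\quad ue_2=e_2+re_1+te_3\quad\Longrightarrow\quad\psi(u)=\psi(r+s).
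\end{equation}
The isotropic planes $X=\pair{e_1,e_2}$ and $X'=\pair{e_3,e_1}$ give identifications $M=\GL(X)=\GL_2(k)$ and $M'=\GL(X')$. The subgroup $A=\{\diag(a,1)\}$ of $M$ is the center of $M'$.

The stabilizer of $X'$ in $G$ is $P'$. The stabilizer of $X$ fixes the line $ke_3$, so it is $H$. The two orbits have sizes $\frac{q^6-1}{q-1}$ and $q^2\frac{q^6-1}{q-1}$, which add up to the number of isotropic planes in $E$. Hence there is no other orbit.

\subsection{Parameters}
Consider a split reductive group over $k$ with connected center, with cocharacter lattice $Y$ and Weyl group $\RW$. A pair $s\in\Hom(Y,\CX)$, $w\in\RW$ with $ws=qs$ defines a character of a maximal torus of type $w$, and hence a Deligne--Lusztig virtual character $R_w(s)$. Every irreducible representation occurs in some $R_w(s)$, and it determines the orbit $\RW s$ \cite[6.3, 7.7]{DL76}. We call this orbit its \emph{parameter}. It restricts to the central character on central cocharacters, and changes sign under contragredients. We call $s$ \emph{regular} if its stabilizer in $\RW$ is trivial. The following facts are known.

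\begin{itemize}
\item[(P1)] If $\pi$ occurs in the representation parabolically induced from an irreducible representation $\sigma$ of a standard Levi subgroup, then the parameter of $\pi$ contains that of $\sigma$ \cite[Proposition 3.3.20]{GM20}. If $w$ lies in a proper parabolic subgroup of $\RW$, then no cuspidal representation occurs in $R_w(s)$ \cite[8.2]{DL76}.
\item[(P2)] Each orbit $\RW s$ stable under $q$ is the parameter of exactly one irreducible generic representation. This representation occurs in $R_w(s)$ for every $w$ with $ws=qs$. For regular $s$, its character is $\det(w)R_w(s)$ \cite[10.7]{DL76}.
\item[(P3)] Fix a prime $\ell\neq p$ and identify $\ov\BQ_\ell$ with $\BC$. Given $(w,s)$, there is a bounded constructible $\ell$-adic complex on the group, defined over $k$, whose Frobenius trace function on $k_m$-points is $R_{w^m}(s)$ for every $m\ge1$. It is the complex induced from the rank one local system given by $s$; see \cite{Lu90}, \cite[Theorem 5.5]{Sh95}, and the summary in \cite[Theorem 7.10]{Ge17}.
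\end{itemize}

The parameter of an irreducible representation $\tau$ of $\GL_2(k)$ is a multiset $S(\tau)=\{x_1,x_2\}$ in $\CX$. The cuspidal ones have $S(\tau)=\{x,qx\}$ with $q^2x=x\ne qx$.

For $G$, we record $s$ by its values $(y_1,y_2,y_3)$ on $\beta^\vee$, $(3\alpha+\beta)^\vee$, $-(3\alpha+2\beta)^\vee$. Then $y_1+y_2+y_3=0$, and $\RW=\mathfrak S_3\times\{\pm1\}$ acts in the obvious way. If $\Pi$ has parameter $\RW s$, define the multiset
$$S(\Pi)=\{\pm y_1,\pm y_2,\pm y_3\}=\{s(\delta^\vee):\delta\text{ a long root}\}.$$

\begin{lem}\label{lem: types}
An irreducible generic cuspidal representation $\Pi$ of $G$ is determined by $S(\Pi)$. Its parameter is regular, and $0\notin S(\Pi)$. With $Q=q^2$, one of the following holds:
\begin{itemize}
\item[(I)] $q\geq5$, and $(q+1)y=0$ for all $y\in S(\Pi)$;
\item[(II)] $S(\Pi)=\{\pm y,\pm Qy,\pm Q^2y\}$, where $(1+Q+Q^2)y=0$ and $Qy\ne y$.
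\end{itemize}
\end{lem}

\begin{proof}
The parameter is a semisimple class in the dual group $\RG_2(\BC)$. Its eigenvalues in the $7$-dimensional representation are $1$ and $\be(y)$, $y\in S(\Pi)$. That representation and its exterior square generate the representation ring, so $S(\Pi)$ determines the class. By (P2) it determines $\Pi$.

By (P1) and (P2), every $w$ with $ws=qs$ is a nontrivial rotation in the dihedral group $\RW$. These $w$ form a coset of the stabilizer of $s$, so no reflection fixes $s$. Thus the $y_i$ are distinct and nonzero. Then neither $-1$ nor a $3$-cycle fixes $s$, and $s$ is regular. If $w=-1$ we are in case (I); here $q\neq3$ because $\frac14+\frac12+\frac34\ne0$ in $\CX$. Otherwise $w^2$ is a $3$-cycle and $w^2s=Qs$, which gives (II).
\end{proof}

\section{Gamma factors for \texorpdfstring{$\RG_2(k)\times\GL_2(k)$}{G2 x GL2}}\label{sec: gamma}

\subsection{A multiplicity one result}
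Let $\psi'$ be the character of $U$ which agrees with $\psi$ on $V$ and is trivial on $N$.

\begin{lem}\label{lem: Z}
For any representation $\Pi$ of $G$, there is an isomorphism of representations of $M$
$$\Pi^Z\cong\Pi^V\oplus\Ind_{AN}^M(\Pi^{U,\psi'})\oplus\Ind_N^M(\Pi^{U,\psi}).$$
The subspaces $m\Pi^{U,\psi}$, $m\in M/N$, are mutually orthogonal.
\end{lem}

\begin{proof}
Decompose $\Pi^Z$ into eigenspaces of $V/Z\cong k^2$. The group $M$ is transitive on the nontrivial characters of $V/Z$, and the stabilizer of $\psi|_V$ is $AN$. Next decompose $\Pi^{V,\psi}$ into eigenspaces of $N$. The group $A$ is simply transitive on the nontrivial characters of $N$. Both decompositions are orthogonal, and the lemma follows.
\end{proof}

Let $\wt P=(\GL(X)\times\SO_3(k))\ltimes\wt U$ be the stabilizer of $X$ in $\wt G$. For a representation $\tau$ of $\GL_2(k)$, put $I(\tau)=\Ind_{\wt P}^{\wt G}(\tau\otimes1)$, with norm $\|\xi\|^2=\sum_{g\in\wt P\backslash\wt G}\|\xi(g)\|^2$. From now until the end of \S\ref{sec: gauss}, $\Pi$ and $\tau$ are irreducible generic representations of $G$ and $\GL_2(k)$.

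\begin{prop}\label{prop: mult}
If $\Pi$ is cuspidal, or if $S(\Pi)\cap S(\tau)=\emptyset$, then $\dim(\Pi\otimes I(\tau))^G=1$.
\end{prop}

\begin{proof}
The two orbits on isotropic planes give $(\Pi\otimes I(\tau))^G\cong(\Pi^{V'}\otimes\tau)^{M'}\oplus(\Pi^Z\otimes\tau)^M$. By Lemma \ref{lem: Z}, this is
$$(\Pi^{V'}\otimes\tau)^{M'}\oplus(\Pi^V\otimes\tau)^M\oplus(\Pi^{U,\psi'}\otimes\tau^N)^A\oplus\tau^{N,\psi^{-1}}.$$
The last term is a line. Since $\Pi^{U,\psi'}\subset\Pi^{V'}$, the other three vanish for cuspidal $\Pi$.

The cocharacters $\diag(a,1)$ and $\diag(1,a)$ of $M$ and of $M'$ are coroots of long roots. By (P1), every constituent $\sigma$ of $\Pi^V$ or $\Pi^{V'}$ therefore has $S(\sigma)\subset S(\Pi)$, and the center $A$ of $M'$ acts on $\Pi^{V'}$ through characters in $S(\Pi)$. Likewise $A$ acts on $\tau^N$ through characters in $S(\tau)$. As $S(\Pi)=-S(\Pi)$, the first three terms also vanish when $S(\Pi)\cap S(\tau)=\emptyset$.
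\end{proof}

\subsection{The zeta sum and the functional equation}
We recall the definition in \cite[\S6]{LZ18}. Choose unit vectors $v_\Pi\in\Pi^{U,\psi}$ and $v_\tau\in\tau^{N,\psi^{-1}}$. We identify $v\in\Pi$ with its Whittaker function $W(g)=\pair{gv,v_\Pi}$. The vector $v_\Pi$ then becomes the Bessel function $\CB_\Pi$. Using the Whittaker functional $\Lambda=\pair{\,\cdot\,,v_\tau}$, define the $G$-invariant pairing
$$\Psi_\tau(W,\xi)=\sum_{g\in NZ\backslash G}W(g)\Lambda(\xi(g)),\qquad W\in\Pi,\ \xi\in I(\tau).$$
Let $\xi_0$ be the section supported on $\wt P$ with $\xi_0(1)=v_\tau$. By Lemma \ref{lem: Z}, $\CB_\Pi$ vanishes on $M-N$. Hence $\Psi_\tau(\CB_\Pi,\xi_0)=1$.

Let $\iota=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $d_1=\diag(-1,1)$. Put $a^*=\iota\,{}^ta^{-1}\iota$ and $\tau^*(a)=\tau(a^*)$, and give $\tau^*$ the Whittaker functional $\Lambda\circ\tau(d_1)$. Let $w_2\in\wt G$ be the involution used in \cite{LZ18}. All we need is that it conjugates $\wt P$ to its opposite and acts on $\GL(X)$ by $a\mapsto a^*$. The intertwining operator $\CM:I(\tau)\to I(\tau^*)$ is
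$$\CM\xi(g)=\sum_{u\in\wt U}\xi(w_2ug).$$
Under either hypothesis of Proposition \ref{prop: mult}, the gamma factor is defined by
\begin{equation}\label{eq: FE}
\Psi_{\tau^*}(W,\CM\xi)=\gamma(\Pi\times\tau,\psi)\Psi_\tau(W,\xi).
\end{equation}
It does not change if $\Lambda$ is rescaled.

\subsection{The absolute value}
We call the pair $(\Pi,\tau)$ \emph{admissible} if the parameter of $\Pi$ is regular and $S(\tau)=\{x_1,x_2\}$, where $\pm x_1,\pm x_2$ are four distinct elements outside $S(\Pi)$.

\begin{lem}\label{lem: abs}
If $(\Pi,\tau)$ is admissible, then $I(\tau)$ and $I(\tau^*)$ are irreducible, and $|\gamma(\Pi\times\tau,\psi)|=q^{7/2}$.
\end{lem}

\begin{proof}
By (P1), a double coset in the Weyl group of $\wt G$ contributes to Mackey's formula for $\mathrm{End}(I(\tau))$ only if it contains a signed permutation fixing $(x_1,x_2,0)$. Such an element lies in the Weyl group of $\SO_3$. So only the trivial double coset contributes, and $I(\tau)$ is irreducible. The same applies to $\tau^*$.

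By Schur's lemma, $\CM$ is a multiple of a unitary operator. The section $\CM\xi_0$ is supported on $\wt Pw_2\wt U$ and equals $v_\tau$ on $w_2\wt U$. As $|\wt U|=q^7$, the operator $q^{-7/2}\CM$ is unitary.

Now put $\Omega=\sum_{m\in M/N}mv_\Pi\otimes mv_\tau$, so that
$$\Psi_\tau(v,\xi)=\sum_{g\in H\backslash G}\pair{gv\otimes\xi(g),\Omega}.$$
Lemma \ref{lem: Z} gives $\|\Omega\|^2=[M:N]$. Thus the linear form $\Psi_\tau$ on $\Pi\otimes I(\tau)$ has squared norm $[G:H][M:N]$. The same holds for $\Psi_{\tau^*}$, and we conclude by taking norms in \eqref{eq: FE}.
\end{proof}

\begin{rmk}\label{rmk: gap}
Let $\xi$ be any section supported on $\wt P$. According to \cite[Lemma 7.5]{LZ18}, $\Lambda(\tau(d_1)\CM\xi(g))=0$ for $g=w_2\bx_\alpha(s)$ with $s\ne0$. But $\bx_\alpha(s)$ sends $(e_1,e_2)$ to $(e_1+se_3,e_2)$. So there is exactly one $\bar u\in w_2\wt Uw_2$ with $\bar u\bx_\alpha(s)\in\wt P$, and this product is the identity on $X$. Hence $\CM\xi(w_2\bx_\alpha(s))=\xi(1)$ for every $s$, and $\xi(1)$ is arbitrary. The proof in \cite{LZ18} requires the product to lie in $H=\wt P\cap G$, although $\bar u$ need not lie in $G$.
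\end{rmk}

\section{Gamma factors and Gauss sums}\label{sec: gauss}

\subsection{Principal series}

\begin{prop}\label{prop: ps}
Suppose that $(\Pi,\tau)$ is admissible and that both representations are induced from Borel subgroups. Then there is a constant $c(\tau)\ne0$, independent of $\Pi$, such that
$$\gamma(\Pi\times\tau,\psi)=\pm\,c(\tau)\prod_{x\in S(\tau)}\prod_{y\in S(\Pi)}\fg(y-x).$$
\end{prop}

\begin{proof}
We write characters multiplicatively. Let $\Pi=\Ind_{\ov B}^G\theta$, and put $\theta_1=\theta\circ\beta^\vee$, $\theta_2=\theta\circ(\alpha^\vee+\beta^\vee)$ and $\theta_3=\theta_1\theta_2$. Then $S(\Pi)=\{\theta_i^{\pm1}\}$. The Whittaker function of a $(\ov B,\theta)$-eigenvector vanishes outside the open cell $U\ov B$, because $\psi$ is generic. So $\Pi$ contains the function $W$ supported on that cell with $W(ub)=\psi(u)\theta(b)$.

Let $\tau$ be induced from $\chi_1\otimes\chi_2$, with $\Lambda(\varphi)=\sum_{n\in N}\psi(n)\varphi(\iota n)$. The formula $F(g^{-1}e_1,g^{-1}e_2)=\xi(g)(1)$ identifies $I(\tau)$ with the space $I(\chi_1,\chi_2)$ of functions on ordered bases $(x,y)$ of isotropic planes such that
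$$F(ax,by+cx)=\chi_1(a)^{-1}\chi_2(b)^{-1}F(x,y).$$
Write $\Psi_{\chi_1,\chi_2}$ for $\Psi_\tau$ in this model.

\emph{Step 1: a test vector.} For $x\in E$, let $x_1,x_3$ be the coefficients of $e_1,e_3$ in the weight decomposition, and put $[x,y]=x_3y_1-x_1y_3$. Consider
$$\Delta_1=x_3,\qquad\Delta_2=(x\times y)_3,\qquad\Delta_3=[x,y],\qquad\Delta_4=[x,x\times y].$$
These are unchanged by $y\mapsto y+cx$, and have bidegrees $(1,0),(1,1),(1,1),(2,1)$. The group $\ov B$ scales the first two by the fundamental weight $2\alpha+\beta$, and the last two by the fundamental weight $3\alpha+2\beta$. Put
$$\mu_1=\chi_2\theta_2,\qquad\mu_2=(\chi_2\theta_1)^{-1},\qquad\mu_3=\chi_1\theta_3,\qquad\mu_4=(\chi_1\theta_2)^{-1}.$$
It follows that $F=F_{\chi_1,\chi_2}:=\prod_i\mu_i(\Delta_i)$ lies in $I(\chi_1,\chi_2)$ and satisfies $F(bx,by)=\theta(b)F(x,y)$ for $b\in\ov B$. By Proposition \ref{prop: mult} and Frobenius reciprocity, this property determines $F$ up to a scalar.

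Inserting $W$, $F$ and $\Lambda$ into the zeta sum gives
$$\Psi_{\chi_1,\chi_2}(W,F)=|\ov B|\sum_{u\in U/Z}\psi(u)^{-1}F(ue_2,ue_1).$$
In the coordinates \eqref{eq: U}, the values of the $\Delta_i$ at $(ue_2,ue_1)$ are $t$, $-1$, $t-rs$ and $r$. Only $r\neq0$ contributes. The substitution $t=-ra$, $s=-a-b$ separates the variables. Since $\mu_1\mu_3\mu_4=\chi_2\theta_3$, we obtain
\begin{equation}\label{eq: zeta}
\Psi_{\chi_1,\chi_2}(W,F)=\pm|\ov B|\,\fg(\chi_2\theta_2)\fg(\chi_1\theta_3)\fg(\chi_2\theta_3).
\end{equation}

\emph{Step 2: a rank one operator.} Define a $\wt G$-map $R:I(\chi_1,\chi_2)\to I(\chi_1,\chi_2^{-1})$ by
$$RF(x,y)=\sum_zF(x,z),\qquad z\in x^\perp/kx,\quad(z,z)=0,\quad(y,z)=1.$$
By the uniqueness in Step 1, $RF_{\chi_1,\chi_2}=\rho\,F_{\chi_1,\chi_2^{-1}}$ for a scalar $\rho$.

To find $\rho$, take $x=e_3$. Then $\Delta_1=1$, and $\Delta_2,\Delta_3,\Delta_4$ are nonzero multiples of the coordinates of $z$ of weights $0,\alpha+\beta,-\alpha$. So $x^\perp/kx$ has coordinates $z_0=\Delta_2$, $z'=(\Delta_3,\Delta_4)$ and $z''\in k^2$ in which $(z,z)=2\kappa(z_0^2+z'\cdot z'')$, with a constant $\kappa\in k^\times$. Choose $y$ with $y_0=1$, $y'=(1,1)$ and $y'\cdot y''=-1$. Then $F_{\chi_1,\chi_2^{-1}}(x,y)=1$, and $\rho$ is the sum of $F(x,z)$ over the solutions of
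$$z'\cdot z''=-z_0^2,\qquad y'\cdot z''=\kappa^{-1}-2z_0-y''\cdot z'.$$
If $z'$ is not proportional to $y'$, there is exactly one $z''$ for each $z_0$. These terms cancel, since $\mu_2\ne1$. If $z'=ty'$ with $t\ne0$, write $z_0=ts$. There are $q$ solutions $z''$ when $t^{-1}=-\kappa(1-s)^2$, and none otherwise. The summand is $\mu_2(s)\chi_2(t)^{-1}$, so \eqref{eq: gauss} gives
$$\rho=q\chi_2(-\kappa)\sum_s\mu_2(s)\chi_2^2(1-s)=q\chi_2(-\kappa)\frac{\fg(\chi_2^2)\,\fg(\chi_2^{-1}\theta_1^{-1})}{\fg(\chi_2\theta_1^{-1})}.$$
The pairings $\Psi_{\chi_1,\chi_2^{-1}}\circ R$ and $\Psi_{\chi_1,\chi_2}$ are proportional by Proposition \ref{prop: mult}. Evaluating both on $(W,F)$ by \eqref{eq: zeta}, and using \eqref{eq: gauss} again, we find
\begin{equation}\label{eq: rank one}
\Psi_{\chi_1,\chi_2^{-1}}\circ R=\pm\,q^{-2}\chi_2(\kappa)\fg(\chi_2^2)\prod_{i=1}^3\fg(\chi_2^{-1}\theta_i)\fg(\chi_2^{-1}\theta_i^{-1})\cdot\Psi_{\chi_1,\chi_2}.
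\end{equation}

\emph{Step 3: composition.} Consider
$$I(\chi_1,\chi_2)\xrightarrow{R}I(\chi_1,\chi_2^{-1})\cong I(\chi_2^{-1},\chi_1)\xrightarrow{R}I(\chi_2^{-1},\chi_1^{-1})\cong I(\tau^*).$$
The two isomorphisms are induced by isomorphisms of representations of $\GL_2(k)$ that match the Whittaker functionals. They therefore preserve the zeta sums. The composite is nonzero by \eqref{eq: rank one}, so $\CM$ is a nonzero multiple of it by Lemma \ref{lem: abs}. This multiple does not involve $\Pi$. Two applications of \eqref{eq: rank one} give the proposition.
\end{proof}

\subsection{A Hasse--Davenport relation}
Let $(\Pi,\tau)$ be admissible. Denote by $\Pi^{(m)}$ and $\tau^{(m)}$ the generic representations of $\RG_2(k_m)$ and $\GL_2(k_m)$ with the same parameters as $\Pi$ and $\tau$. They form an admissible pair over $k_m$.

\begin{prop}\label{prop: HD}
For every $m\geq1$, we have $\gamma(\Pi^{(m)}\times\tau^{(m)},\psi_m)=\pm\gamma(\Pi\times\tau,\psi)^m$.
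\end{prop}

\begin{proof}
Call the left side $\gamma_m$. We have $\gamma_1=\Psi_{\tau^*}(\CB_\Pi,\CM\xi_0)$. Writing the projections onto $v_\Pi$ and $v_\tau$ as averages over $U$ and $N$, we get
$$\gamma_1=q^{-11}\sum\psi(u)^{-1}\psi(n)\,\tr\Pi(gu)\,\tr\tau\big(d_1\cdot(w_2\tilde ug)|_X\cdot n\big).$$
The sum is over $(g,\tilde u,u,n)\in G\times\wt U\times U\times N$ with $w_2\tilde ug\in\wt P$, that is, over the $k$-points of a variety. The same formula over $k_m$ gives $\gamma_m$. By (P2) and (P3), the summands for all $m$ are the trace functions of one complex on this variety. (The signs $\det(w)^m$ and the additive characters come from rank one sheaves.) The Grothendieck--Lefschetz trace formula \cite{De77} therefore gives
$$q^{-7m/2}\gamma_m=\sum_in_i\lambda_i^m\qquad(m\geq1),$$
with finitely many distinct $\lambda_i\in\BC^\times$ and nonzero integers $n_i$.

By Lemma \ref{lem: abs} over $k_m$, we have $\sum_{i,j}n_in_j(\lambda_i\ov\lambda_j)^m=1$ for all $m$. Let $r$ be the largest or the smallest of the $|\lambda_i|$. Then $\lambda_i\ov\lambda_j=r^2$ holds exactly when $i=j$ and $|\lambda_i|=r$. Distinct geometric progressions are linearly independent, so $r=1$ and $\sum_{|\lambda_i|=1}n_i^2=1$. Hence there is just one $\lambda_i$, and its coefficient is $\pm1$.
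\end{proof}

\section{The converse theorem}\label{sec: converse}

\subsection{Statement and reduction to fractional parts}

\begin{thm}\label{thm: converse}
Let $\Pi_1,\Pi_2$ be irreducible generic cuspidal representations of $\RG_2(k)$. Assume that $\gamma(\Pi_1\times\tau,\psi)=\gamma(\Pi_2\times\tau,\psi)$ for every irreducible cuspidal representation $\tau$ of $\GL_2(k)$ with odd central character. Then $\Pi_1\cong\Pi_2$.
\end{thm}

Let $\phi:\CX\to\BZ$ be the multiplicity function of $S(\Pi_1)$ minus that of $S(\Pi_2)$. By Lemma \ref{lem: types}, we must show that $\phi=0$. Put
$$L=q^2-1,\qquad O=\{a/L:a\text{ odd}\}\subset\CX,\qquad C=\tfrac1{q+1}\BZ/\BZ.$$
Note that $O+C=O$. Let $\bb(z)=\{z\}-\frac12$ for $z\notin\BZ$, and $\bb(z)=0$ for $z\in\BZ$.

\begin{lem}
For every $x\in O$ and every integer $u$ prime to $q^6-1$,
\begin{equation}\label{eq: key}
\sum_{j=0}^{2f-1}\sum_y\phi(y)\,\bb\big(up^j(x+y)\big)=0.
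\end{equation}
\end{lem}

\begin{proof}
The order of $x$ is even and divides neither $q-1$ nor $q+1$. So the generic representation $\tau$ with $S(\tau)=\{-x,-qx\}$ is cuspidal, and both pairs $(\Pi_i,\tau)$ are admissible by Lemma \ref{lem: types}. The central character $-(q+1)x$ is odd.

Both Weyl groups have exponent dividing $6$, so $\Pi_i^{(6)}$ and $\tau^{(6)}$ are principal series. Also $\fg_6(qz)=\fg_6(z)$ and $\phi(qy)=\phi(y)$. Propositions \ref{prop: HD} and \ref{prop: ps} now give
$$\prod_y\fg_6(x+y)^{2\phi(y)}=\pm1.$$
Apply the automorphism that fixes the $p$-th roots of unity and raises the $(q^6-1)$-th roots of unity to the power $u$. It sends $\fg_6(z)$ to $\fg_6(uz)$. Then take valuations by \eqref{eq: stick}. Since $\sum\phi(y)=0$ and $x+y\ne0$, this gives \eqref{eq: key} with $j$ running up to $6f-1$. The inner sum has period $2f$ in $j$, because $q^2$ fixes $x$ and $\phi$.
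\end{proof}

We now distinguish cases according to the types in Lemma \ref{lem: types}. In the first two cases $q\ge5$, so that $p^j<(q-1)/2$ for $0\le j<f$.

\subsection{The types cannot differ}
Suppose that $\Pi_1$ has type (II) and $\Pi_2$ has type (I). Sum \eqref{eq: key} over those $x$ with $ux\in\frac1L+C$, and use $\sum_{c\in C}\bb(z+c)=\bb((q+1)z)$. With $x_j=\{p^j/(q-1)\}\in(0,\frac12)$, we get
$$\sum_{j=0}^{2f-1}\ \sum_{y\in S(\Pi_1)}\Big(\bb\big(x_j+up^j(q+1)y\big)-\bb(x_j)\Big)=0.$$
For $0<x<\frac12$ and $0\le z\le\frac12$ we have $\bb(x+z)+\bb(x-z)\ge2\bb(x)$, with strict inequality if $z>x$. So each pair $\pm y$ contributes a nonnegative amount. But $(q+1)y$ has odd order greater than $1$, so we can choose $u$ with $\{u(q+1)y\}\in[\frac13,\frac12]$. As $x_0\le\frac14$, the contribution of this pair at $j=0$ is positive, a contradiction.

\subsection{Proof of Theorem \ref{thm: converse} for type (I)}
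Here $\phi$ is supported on $C$. Write $q+1=tc$ with positive integers $t,c$, and put $d=L/t=(q-1)c$. If $\zeta=\be(r/L)\ne\pm1$, then
$$\sum_{x\in O}\bb(x)\be(rx)=\frac{2\zeta}L\sum_{a=0}^{L/2-1}a\zeta^{2a}=\frac1{\zeta-\zeta^{-1}}.$$
So multiplying \eqref{eq: key} for $u=1$ by $\be(tx)$ and summing over $O$ gives
\begin{equation}\label{eq: csc}
\Big(\sum_y\phi(y)\be(-ty)\Big)\sum_{j=0}^{2f-1}\frac1{\sin(2\pi p^j/d)}=0.
\end{equation}

We claim that the second factor is positive if $c\ne2$. For $j<f$, pair the positive term given by $a=p^j$ with the term given by $qa$. Let $b\in(0,d)$ be the residue of $qa$ modulo $d$. Only $b>d/2$ needs attention. Since $b\equiv a\pmod{q-1}$ and $a<(q-1)/2$, we have $d-b>a$ and $b-d/2\ge a$. Equality would mean $(q-1)a\equiv d/2\pmod d$, that is, $2a\equiv c\pmod{2c}$. As $a$ is prime to $c$, this forces $c=2$. Otherwise $a<b-d/2<d/2-a$, so $|\sin(2\pi b/d)|>\sin(2\pi a/d)$. This proves the claim.

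By \eqref{eq: csc} and Galois conjugation, $\phi$ is orthogonal to every character of $C$ whose order is not $2$. So $\phi$ is a multiple of the quadratic character of $C$. Since $\phi(0)=0$, we conclude that $\phi=0$.

\subsection{Proof of Theorem \ref{thm: converse} for type (II)}
The number $1+Q+Q^2$ is odd and not divisible by $9$. If $3$ divides it, then $3\mid L$. Modulo any other prime factor $\ell$, the element $Q$ has order $3$. For such $\ell$ we thus have $\ell\nmid L$ and $\ell\equiv1\pmod6$, and the six elements of $\Gamma=\{\pm1,\pm Q,\pm Q^2\}$ are distinct modulo $\ell$.

Accordingly, each $y\in S(\Pi_i)$ is uniquely $y^0+y'$, where $3y^0=Ly^0=0$ and the order $n_i$ of $y'$ is a product of such primes $\ell$. Since $Qy\neq y$, we have $n_i\ge7$. Assume that $n:=n_1\ge n_2$. Define functions on $(\BZ/n)^\times$ by
$$h_i(a)=\begin{cases}\be(y^0)&\text{if $y'=a/n$ for some (necessarily unique) $y\in S(\Pi_i)$},\\0&\text{otherwise}.\end{cases}$$
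Then $h_1$ is supported on one coset of $\Gamma$. So is $h_2$, unless $n_2<n$, in which case $h_2=0$. It suffices to show that $h=h_1-h_2$ vanishes.

\begin{lem}\label{lem: primitive}
For every primitive Dirichlet character $\eta'$ modulo $n$, we have $\sum_ah(a)\eta'(a)=0$.
\end{lem}

\begin{proof}
The function $h$ is invariant under multiplication by $Q$. If $q=3$, then $y^0=0$ and $h$ is also invariant under $-3$. So we may assume that $\eta'(Q)=1$, and that $\eta'(-3)=1$ if $q=3$.

Put $\sigma=1+L/2$. In $(\BZ/L)^\times$, the elements $p,-1,\sigma$ have orders $2f,2,2$. They generate the direct product of these cyclic groups, except for the relation $\sigma=-p$ when $q=3$. Hence there is a character $\eta_1$ modulo $L$ with $\eta_1(\sigma)=-1$ such that $\eta=\eta_1\eta'$ is odd and $\eta(p)=1$.

Let $m=\mathrm{lcm}(n_1,n_2)$, so that $Lm\mid q^6-1$, and put
$$\Sigma(y)=\sum_{u\in(\BZ/Lm)^\times}\sum_{x\in O}\ov\eta(u)\be(-x)\,\bb(u(x+y)).$$
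Since $\eta(p)=1$, equation \eqref{eq: key} gives $\sum_y\phi(y)\Sigma(y)=0$. Translating $x$ shows that $\Sigma(y)=\be(y^0)\Sigma(y')$. Now insert $\bb(z)=-\sum_{r\ne0}\be(rz)/(2\pi ir)$, whose symmetric partial sums converge everywhere. The Chinese remainder theorem gives
$$\Sigma(y')=\sum_{r\ne0}\frac{-1}{2\pi ir}\Big(\sum_{u\in(\BZ/L)^\times}\ov{\eta_1}(u)\sum_{x\in O}\be((ru-1)x)\Big)\Big(\sum_{u\in(\BZ/m)^\times}\ov{\eta'}(u)\be(ruy')\Big).$$
The sum over $x$ is $L/2$ if $ru\equiv1$, is $-L/2$ if $ru\equiv\sigma$, and vanishes otherwise. So the first bracket is $L\eta_1(r)$. As $\eta'$ is primitive, the second bracket is zero if $y'$ has order less than $n$, and is a fixed nonzero multiple of $\eta'(ra)$ if $y'=a/n$. Finally, $\sum_{r\ne0}\eta(r)/r=2L(1,\eta)\ne0$. Thus $\sum_y\phi(y)\Sigma(y)$ is a nonzero multiple of $\sum_ah(a)\eta'(a)$.
\end{proof}

Suppose first that $n$ is prime. Then $h$ is constant by Lemma \ref{lem: primitive}, and real because $h(-a)=\ov{h(a)}$. If $h_2=0$, then $\Gamma=(\BZ/n)^\times$ and $n=7$, contradicting $n>n_2$. The supports of $h_1$ and $h_2$ cannot be disjoint, since no cube root of unity is the negative of another. So $h$ is a real difference of two cube roots of unity, and $h=0$.

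Now let $n$ be composite. For a prime $\ell\mid n$, let $K_\ell$ be the kernel of $(\BZ/n)^\times\to(\BZ/(n/\ell))^\times$, and let $E_\ell$ denote averaging over $K_\ell$. Lemma \ref{lem: primitive} says that $\prod_\ell(1-E_\ell)h=0$. If $h\ne0$, evaluate this at a point $a$ where $|h|$ is largest. Writing $b_\ell$ for the $\ell$-component of $b$, we obtain
\begin{equation}\label{eq: dom}
1\le\sum_b\ \prod_{\ell:\,b_\ell\ne a_\ell}\frac1{|K_\ell|-1},
\end{equation}
where $b\ne a$ runs over the points of $a\prod_\ell K_\ell$ in the support of $h$. Each factor is at most $\frac15$, and at most $\frac1{11}$ if $\ell\ne7$. The support lies in $a\Gamma$ and one other coset of $\Gamma$, and the points of a coset are distinct modulo every $\ell$.

If $n$ is a prime power, every $b$ is congruent to $a$ modulo $\ell$. So there is at most one $b$, and \eqref{eq: dom} fails. If $n$ has at least two prime factors, each $b\in a\Gamma$ contributes at most $\frac1{55}$. In the other coset, at most one point agrees with $a$ at all primes $\ell\ne7$. The right side of \eqref{eq: dom} is then at most $\frac5{55}+\frac15+\frac5{11}<1$. Hence $h=0$ in all cases, and Theorem \ref{thm: converse} is proved.\qed

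\appendix
\section{Uniqueness of Fourier--Jacobi models}\label{app}

The $\GL_1$-twisted gamma factors play no role above. Their definition in \cite{LZ18} rests on the following statement \cite[Theorem 2.1]{LZ18}, which is also a consequence of Lemma \ref{lem: Z}.

Let $J=\SL_2(k)\ltimes V\subset P$ and $A_0=\{\diag(a,a^{-1})\}$. Let $I(\chi)$ be the principal series of $\SL_2(k)$ attached to a character $\chi$ of $k^\times$, inflated to $J$. Let $\omega_\psi$ be the Weil representation of $J$ on functions on $k$. In this model $U_\alpha$ acts by translations, and evaluation at $0$ transforms under $A_0V'$ by $\epsilon\otimes\psi_0$. Here $\epsilon$ is the quadratic character, and $\psi_0$ is $\psi$ on $U_{2\alpha+\beta}$ and trivial on the other root subgroups of $V'$.

\begin{prop}
If $\Pi$ is an irreducible cuspidal representation of $G$, then
$$\dim\Hom_J(\Pi,I(\chi)\otimes\omega_\psi)=\dim\Pi^{U,\psi}\le1.$$
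\end{prop}

\begin{proof}
The restriction of $\omega_\psi$ to $A_0U$ is induced from $\epsilon\otimes\psi_0$. Therefore $I(\chi)\otimes\omega_\psi=\Ind_{A_0V'}^J(\chi\epsilon\otimes\psi_0)$. A suitable representative of $s_\beta s_\alpha$ conjugates $A_0V'$ to $AU_{-\beta}U_\alpha Z$, and carries $\psi_0$ to the character given by $\psi$ on $U_\alpha$. So we must find the multiplicity of one character of $AU_{-\beta}$ in $(\Pi^Z)^{U_\alpha,\psi}$.

By Lemma \ref{lem: Z}, $\Pi^Z=0$ unless $\Pi$ is generic, in which case it has the basis $mv_\Pi$, $m\in M/N$. The element $\bx_\alpha(r)$ acts on $mv_\Pi$ by $\psi(rm_{11}/\det m)$. The cosets with $m_{11}=\det m$ are represented, once each, by the matrices $\left(\begin{smallmatrix}a&0\\c&1\end{smallmatrix}\right)\in AU_{-\beta}$. Thus $(\Pi^Z)^{U_\alpha,\psi}$ is the regular representation of $AU_{-\beta}$, which contains each one-dimensional character once.
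\end{proof}

\end{document}
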